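# A short proof of the uniform classification of discrete series of affine Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciubotaru and Opdam classified the discrete series of a semisimple affine Hecke algebra, for all positive parameters at once, by elliptic characters of the affine Weyl group. We deduce their theorem from one identity: the Plancherel formula applied to a central multiple of an Euler–Poincaré element. The proof needs no Dirac operator, no graded Hecke algebra, and no earlier classification or deformation theory of discrete series.

## 1. The theorem

### Notation

Let $(X,R_0,Y,R_0^\vee,F_0)$ be a semisimple based root datum of rank $n\ge1$. (Without semisimplicity there are no discrete series.) Let $W=W_0\ltimes X=W^{\rm aff}\rtimes\Omega$, with length function $\ell$. Let $\Lambda=\mathbb C[v(s)^{\pm1}]$, with one variable for each $W$-conjugacy class of simple affine reflections $s$. Let $\mathcal Q$ be the set of positive values of these variables.

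For $v\in\mathcal Q$, the Hecke algebra $\mathcal H_v$ has basis $N_w$, with $N_wN_{w'}=N_{ww'}$ when lengths add and $(N_s-v(s))(N_s+v(s)^{-1})=0$. It carries the involution $N_w^*=N_{w^{-1}}$ and the trace $\tau(\sum h_wN_w)=h_e$. The Bernstein elements $\theta_x$ span a copy $\mathcal A$ of the coordinate ring of $T=\mathrm{Hom}(X,\mathbb C^\times)$. The centre is $\mathcal Z=\mathcal A^{W_0}$ for every $v$. Irreducible modules have dimension at most $|W_0|$, and only finitely many share a central character. Modules are finite-dimensional, except for the terms of projective resolutions.

Let $\Delta_v$ be the set of *discrete series*, the irreducible modules with square-summable matrix coefficients. They are unitary. The formal degree $\mathrm{fdeg}$ is the Plancherel mass, extended linearly to virtual tempered modules.

Let $L=\overline{\mathcal R}_{\mathbb Z}(W)$ be the lattice of elliptic virtual characters of $W$. It has finite rank, and $EP=\sum(-1)^i\dim\mathrm{Ext}^i$ induces a positive definite integral form $\langle\,,\rangle$ on it. Write $\lambda V\in L$ for the scaling limit of an $\mathcal H_v$-module $V$; see (B) below.

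Let $\mathcal Y_{gm}\subset L$ be generated by all $\lambda\delta$ with $\delta\in\Delta_v$, $v\in\mathcal Q$. For a unit vector $b\in\mathcal Y_{gm}$, let $\mathcal Q_b^{reg}$ be the set of $v$ such that $b=\lambda\pi$ for some $\pi\in\mathbb Z\Delta_v$. This $\pi$ is unique, and as in [CO] it is denoted $\mathrm{Ind}_D(b;v)$.

Let $v_\alpha,v'_\alpha$ be the parameters of the reflections $s_\alpha$ and $t_\alpha s_\alpha$. Define a rational function on $T$ by
$$\mu_v=v(w_0)^{-2}\prod_{\substack{\alpha\in R_0\\ \alpha^\vee\notin2Y}}\frac{\theta_\alpha-1}{v_\alpha^{-2}\theta_\alpha-1}\prod_{\substack{\alpha\in R_0\\ \alpha^\vee\in2Y}}\frac{\theta_{2\alpha}-1}{\big((v_\alpha v'_\alpha)^{-1}\theta_\alpha-1\big)\big(v'_\alpha v_\alpha^{-1}\theta_\alpha+1\big)} .$$
For $t\in T$, let $i(v,t)$ be the number of denominator factors vanishing at $t$ minus the number of numerator factors vanishing at $t$. Let $m(v,t)$ be the value of the product at $t$ with all vanishing factors omitted. Both are $W_0$-invariant. The point $t$ is *residual* if $i(v,t)=n$.

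For $r\in\mathrm{Hom}(X,\Lambda^\times)$, read "vanishing" as "vanishing identically in $v$". This defines *generic residual points* $r$ and rational functions $m_r(v)$. The positive monomial $v(w_0)^{-2}$, which is not displayed in §4.1 of the arXiv version of [CO], corresponds to the normalization $\tau(1)=1$.

**Theorem** ([CO, Theorem 1.1]). *The formal degree factors through $\lambda$, so it descends to elliptic classes. Moreover, with $m_b:=m_{r_b}$ and $r_b$ as in (c):*

**(a)** *$\mathcal Y_{gm}$ has a unique orthonormal basis $\mathcal B_{gm}$ such that $m_b(v)^{-1}\mathrm{fdeg}(\mathrm{Ind}_D(b;v))>0$ for all $b\in\mathcal B_{gm}$ and $v\in\mathcal Q_b^{reg}$.*

**(b)** *$\mathrm{Ind}_D(b;v)=\varepsilon(b;v)\,\delta_b(v)$, with $\varepsilon(b;v)=\pm1$ and $\delta_b(v)\in\Delta_v$.*

**(c)** *There is a unique orbit $W_0r_b$ of generic residual points such that $\delta_b(v)$ has central character $W_0r_b(v)$ for all $v\in\mathcal Q_b^{reg}$.*

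**(d)** *The family $\delta_b(v)$ is continuous on $\mathcal Q_b^{reg}$ in the sense of [OS2]. That is, its central idempotent $\mathrm{fdeg}(\delta_b(v))\sum_w\overline{\chi_{\delta_b(v)}(N_w)}\,N_w$ is continuous in $v$ for all the Schwartz norms $\sup_w|h_w|(1+\ell(w))^k$.*

**(e)** *The sign $\varepsilon(b;v)$ is locally constant on $\mathcal Q_b^{reg}$.*

**(f)** *For every $v\in\mathcal Q$, the map $b\mapsto\delta_b(v)$ is a bijection from $\{b\in\mathcal B_{gm}:m_b(v)\ne0\}$ onto $\Delta_v$.*

**(g)** *For $b\in\mathcal B_{gm}$ there is $d_b\in\mathbb Q_{>0}$ with $\mathrm{fdeg}(\mathrm{Ind}_D(b;v))=d_b\,m_b(v)$ on all of $\mathcal Q_b^{reg}$. The function $m_b$ is regular on $\mathcal Q$. Its zero set is $\mathcal Q\setminus\mathcal Q_b^{reg}$, a finite union of hyperplanes in the coordinates $\log v(s)$.*

### Previous work, and what is new

Opdam [O2] proved the product formula for formal degrees along a single ray in $\mathcal Q$. Opdam and Solleveld proved that discrete series are orthonormal for $EP$ [OS1]. In [OS2] they deformed discrete series using the Schwartz algebra, classified them outside type $E$, and proved the product formula on each chamber.

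The only proof of the Theorem that I know is that of [CO], on which later accounts such as [O3] rely. It uses the main theorems of [OS2], Lusztig's reduction theorems, Clifford theory, and the Dirac induction and Vogan conjecture of [COT]. For continuity it also uses sheaves of local cycles and maximal orders over branched covers of curves.

The proof below uses none of these. Its new points are:

1. A unit vector $b$ is realized at $v$ exactly when one explicit analytic function $F_b$ is nonzero at $v$. This replaces Dirac induction.
2. The central character is a quotient of two analytic functions on $\mathcal Q$, so it continues across walls. This replaces the Vogan conjecture.
3. Continuity follows from Fatou's lemma and the submultiplicativity of operator norms.

The proof is Section 3. It uses Opdam's one-ray formula, which is published and also underlies [CO]. So that no work is hidden there, the Appendix gives a short proof of that formula too.

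Euler–Poincaré elements, and their use for formal degrees, come from [SS], [R], [OS1] and [CO′]. Lemma 1 is essentially contained in those papers.

## 2. Background

We use the following facts.

**(A) Abstract Plancherel theorem** [O2, §2]. There is a measure $\nu_v$ on the irreducible modules with $\tau(h)=\int\chi_\pi(h)\,d\nu_v(\pi)$. Its atoms are exactly the discrete series. For $\delta\in\Delta_v$, Schur orthogonality gives
$$\sum_w\|\delta(N_w)\|_{HS}^2=(\dim\delta)^2/\mathrm{fdeg}(\delta).$$

**(B) Scaling** ([O2, Theorem 5.3], [OS1, Theorem 1.7]). An $\mathcal H_v$-module $V=V_1$ belongs to a canonical family of $\mathcal H_{v^a}$-modules $V_a$, $0\le a\le1$, on one vector space. Each $N_w$ acts continuously in $a$. By definition $\lambda V$ is the class of $V_0$. For $a>0$, scaling preserves discrete series. It sends the central character $W_0t$ to $W_0t_a$, where $t=uc$ with $u$ unitary and $c$ positive, and $t_a=uc^a$.

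**(C) Euler–Poincaré theory** [OS1, §2 and Theorem 3.8]. Let $f$ run over representatives of the $\Omega$-orbits of facets of the fundamental alcove. Let $G_f=W_f\rtimes\Omega_f$ be the finite stabilizer of $f$, let $o_f$ be its orientation character, and put $\mathcal H_{f,v}=\mathrm{span}\{N_w:w\in G_f\}$. For every $v$, including $v=1$, each module $U$ has a projective resolution with terms
$$P_k=\bigoplus_{\dim f=k}\mathcal H_v\otimes_{\mathcal H_{f,v}}(U\otimes o_f).$$
If $\delta\in\Delta_v$ and $V$ is irreducible and tempered, then $EP(\delta,V)$ is $1$ if $V\cong\delta$ and $0$ otherwise.

**(D) Schur elements** [GP, §§7.3, 9.3]. On the Hecke algebra of the finite Weyl group $W_f$, we have $\tau=\sum_{\eta\in\mathrm{Irr}\,W_f}\chi_\eta/c_\eta(v)$. The $c_\eta$ are Laurent polynomials over $\mathbb Q$ without zeros on $\mathcal Q$.

**(E) Residual points** [OS2, §2.4]. There are finitely many generic residual points $r$. Every residual point for $v$ equals $r(v)$ for one of them. Each $m_r$ has rational coefficients.

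Fact (E) concerns only the explicit function $\mu_v$, not representations. The cited proofs of (D) and (E) use the classification of root systems. The arguments below are case-free.

## 3. Proof of the Theorem

### 3.1 The identity

Each $\mathcal H_{f,v}$ is semisimple, since $\tau$ is a faithful positive trace on it. Its centre is both the kernel of $h\mapsto([h,N_w])_{w\in G_f}$ and the image of $h\mapsto\sum_{w\in G_f}N_whN_{w^{-1}}$. So the centres have constant dimension and form a real-analytic vector bundle over $\mathcal Q$.

The primitive central idempotents are the spectral projections of a generic local section, so they are analytic in $v$. As $\mathcal Q$ is simply connected, we can label them globally by their values at $v=1$, as $e_\rho(v)$ with $\rho\in\mathrm{Irr}\,G_f$. This is Tits' deformation argument. Let $\rho_v$ be the corresponding simple module. It has dimension $\dim\rho$.

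For a virtual $W$-module $y$, put
$$E_y(v)=\sum_f(-1)^{\dim f}\sum_{\rho\in\mathrm{Irr}\,G_f}\frac{[y\otimes o_f:\rho]}{\dim\rho}\,e_\rho(v),\qquad F_y(v)=\tau(E_y(v)).$$
For a class in $L$, fix any representative. The point is that $E_y(v)$ is defined and analytic on all of $\mathcal Q$, whether or not $y$ comes from an $\mathcal H_v$-module.

**Lemma 1.**

1. *For $\mathcal H_v$-modules $U,V$, we have $EP(U,V)=\langle\lambda U,\lambda V\rangle$ and $\chi_V(E_y(v))=\langle y,\lambda V\rangle$.*
2. *Let $\pi_j,\pi$ be representations of $\mathcal H_{v_j},\mathcal H_v$ on one space. If $v_j\to v$ and $\pi_j(N_w)\to\pi(N_w)$ for all $w$, then $\lambda\pi_j=\lambda\pi$ for large $j$. In particular $\lambda V_a=\lambda V$.*
3. *$F_y$ is a $\mathbb Q$-linear combination of the functions $1/c_\eta$.*

*Proof.* (1) The integer $[V_a:\rho_{v^a}]=\chi_{V_a}(e_\rho(v^a))/\dim\rho$ is continuous in $a$. Hence $[V:\rho_v]=[V_0:\rho]$, and likewise for $U\otimes o_f$. By (C),
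$$EP(U,V)=\sum_{f,\rho}(-1)^{\dim f}[U_0\otimes o_f:\rho]\,[V_0:\rho].$$
By (C) at $v=1$, this sum is $EP(U_0,V_0)$. With $y$ in place of $U_0$, the same sum is $\chi_V(E_y(v))$.

(2) By (1), the integers $\langle y,\lambda\pi_j\rangle$ converge to $\langle y,\lambda\pi\rangle$. Apply this to a basis of $L$.

(3) Let $\dim_\tau$ be the additive function on modules that takes the value $\tau(e)$ on the left ideal generated by an idempotent $e$. Then $F_y$ is an integral combination of the $\dim_\tau\rho_v$. Induction from the Hecke algebra of $W_f$ preserves $\dim_\tau$, and so does twisting by a character of the abelian group $\Omega_f$. Since $\mathrm{Ind}\,\mathrm{Res}\,\rho_v$ is the sum of all twists of $\rho_v$,
$$\dim_\tau\rho_v=|\Omega_f|^{-1}\sum_\eta[\rho:\eta]/c_\eta(v).\qquad\square$$

Write $z(\pi)$ for the scalar by which $z\in\mathcal Z$ acts on an irreducible module $\pi$.

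**Lemma 2.** *For all $y$, all $z\in\mathcal Z$ and all $v\in\mathcal Q$,*
$$\tau\big(zE_y(v)\big)=\sum_{\delta\in\Delta_v}\langle y,\lambda\delta\rangle\,\mathrm{fdeg}(\delta)\,z(\delta).\tag{1}$$
*The left side is real-analytic on $\mathcal Q$.*

*Proof.* By (A) and Lemma 1, the left side is $\int z(\pi)\langle y,\lambda\pi\rangle\,d\nu_v(\pi)$. All Ext groups between irreducibles with different central characters vanish, so their classes in $L$ are orthogonal. As $L$ has finite rank, only finitely many irreducible $\pi$ have $\lambda\pi\ne0$. Hence only atoms contribute to the integral.

Analyticity holds because the coordinates of $z$ in the basis $N_w$, and the structure constants of $\mathcal H_v$, lie in $\Lambda$. $\square$

Take $z=1$. Then (1) shows that $F_y$ depends only on the class of $y$ in $L$. By (C), it also gives $\mathrm{fdeg}(V)=F_{\lambda V}(v)$ for tempered $V$. This is the first assertion of the Theorem.

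### 3.2 Classification and signs: (b) and (e)

In a positive definite integral lattice, two unit vectors are either orthogonal or equal up to sign. The $\lambda\delta$ are unit vectors by (C) and Lemma 1. Hence the unit vectors of $\mathcal Y_{gm}$ are exactly the $\pm\lambda\delta$. Its orthonormal bases are exactly the choices of one vector from each such pair.

Fix a unit vector $b\in\mathcal Y_{gm}$. Then $\mathcal Q_b^{reg}\neq\emptyset$. For each $v$, the vectors $\lambda\delta$ with $\delta\in\Delta_v$ are orthonormal, so there are two cases.

- They are all orthogonal to $b$. Then $v\notin\mathcal Q_b^{reg}$.
- Exactly one of them, $\lambda\delta_b(v)$, equals $\varepsilon(b;v)\,b$ for a sign $\varepsilon(b;v)$, and the others are orthogonal to $b$. Then $v\in\mathcal Q_b^{reg}$ and $\mathrm{Ind}_D(b;v)=\varepsilon(b;v)\delta_b(v)$.

This proves (b). It also shows that the sum in (1) has at most one nonzero term:
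$$\tau(zE_b(v))=\begin{cases}\varepsilon(b;v)\,\mathrm{fdeg}(\delta_b(v))\,z(\delta_b(v))&\text{if }v\in\mathcal Q_b^{reg},\\[2pt]0&\text{otherwise.}\end{cases}\tag{2}$$
Formal degrees of discrete series are positive, so $z=1$ gives
$$\mathcal Q_b^{reg}=\{F_b\neq0\},\qquad\varepsilon(b;v)=\operatorname{sgn}F_b(v),\qquad\mathrm{fdeg}(\mathrm{Ind}_D(b;v))=F_b(v).\tag{3}$$
Thus $\mathcal Q_b^{reg}$ is open and dense, and (e) holds.

### 3.3 Continuity: (d)

Let $v_j\to v$ in $\mathcal Q_b^{reg}$. It suffices to prove that the idempotents converge along a subsequence. So we may realize all the $\delta_b(v_j)$ as unitary representations $\pi_j$ on one space $\mathbb C^d$.

The operators $\pi_j(N_s)$ are self-adjoint with bounded eigenvalues, and the $\pi_j(N_\omega)$, $\omega\in\Omega$, are unitary. Along a further subsequence, $\pi_j(N_w)\to\pi(N_w)$ for all $w$, where $\pi$ is a unitary representation of $\mathcal H_v$. By Fatou's lemma, (A) and (3),
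$$\sum_w\|\pi(N_w)\|_{HS}^2\le\lim_j\frac{d^2}{|F_b(v_j)|}=\frac{d^2}{|F_b(v)|}<\infty.$$
So $\pi$ is a direct sum of discrete series. By Lemma 1(2), $\lambda\pi=\pm b$. Therefore $\pi\cong\delta_b(v)$.

Since the sum converges, there is $M\ge1$ such that $\|\pi(N_w)\|<\frac12$ for the finitely many $w$ of length $M$. The same then holds for $\pi_j$ with $j$ large. Cutting a reduced expression into pieces of length $M$ gives
$$\|\pi_j(N_w)\|\le C\,2^{-\ell(w)/M}\quad\text{for all }w\text{ and all large }j,$$
with $C$ independent of $j$. The coefficients $|F_b(v_j)|\,\overline{\chi_{\pi_j}(N_w)}$ of the idempotents therefore decay exponentially, uniformly in $j$. They converge for each $w$, so they converge in every Schwartz norm. This proves (d).

### 3.4 The central character: (c)

From now on we use the following result of Opdam [O2, Lemma 3.31, Corollary 3.32 and §5]. It is reproved in the Appendix.

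**Proposition 3.** *Let $\delta\in\Delta_v$ have central character $W_0t$. Then $t$ is residual, and $\mathrm{fdeg}(\delta_a)/m(v^a,t_a)$ is independent of $a\in(0,1]$.*

For each generic residual point $r$, consider the closed set
$$A_r=\{v\in\mathcal Q:\ \tau(zE_b(v))=z(r(v))\,F_b(v)\text{ for all }z\in\mathcal Z\}.$$
By (2), Proposition 3 and (E), these finitely many sets cover $\mathcal Q$. So one of them, say $A_{r_b}$, has an interior point. Its equations are real-analytic on the connected manifold $\mathcal Q$, hence $A_{r_b}=\mathcal Q$. By (2), $\delta_b(v)$ has central character $W_0r_b(v)$ for every $v\in\mathcal Q_b^{reg}$.

If $r'$ has the same property, then the sets $\{v:r'(v)=wr_b(v)\}$, $w\in W_0$, cover $\mathcal Q_b^{reg}$. The same argument gives $r'=wr_b$ for some $w$. This proves (c).

### 3.5 The formal degree: (a), (f) and (g)

Choose $v\in\mathcal Q_b^{reg}$ whose coordinates $\log v(s)$ are linearly independent over $\mathbb Q$. Distinct monomials restrict to distinct exponential functions of $a$ on the ray $\{v^a:0<a\le1\}$. So this ray is Zariski dense.

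Let $\delta=\delta_b(v)$, with central character $W_0t$. By Lemma 1(2), $\delta_a=\delta_b(v^a)$, with a sign independent of $a$. Hence $W_0t_a=W_0r_b(v^a)$, and letting $a\to0$ shows that $r_b(1)$ is unitary.

Each factor of $\mu$, evaluated at $r_b$, is therefore $\pm(\gamma P-1)$ with $|\gamma|=1$ and $P$ a monomial. Such a factor vanishes at a point of our ray only if it vanishes identically. So $m(v^a,t_a)=m_b(v^a)$.

By Proposition 3 and (3), there is a constant $d_b\neq0$ with $F_b=d_bm_b$ on the ray. Both sides are rational functions, so
$$F_b=d_b\,m_b\quad\text{identically.}\tag{4}$$
Both $F_b$ and $m_b$ have rational coefficients, by Lemma 1(3) and (E). Hence $d_b\in\mathbb Q^\times$.

Replacing $b$ by $-b$ negates $F_b$ and leaves $m_b$ unchanged. So exactly one of $\pm b$ has $d_b>0$. With §3.2, this proves (a).

By Lemma 1(3), (3) and (4), $m_b$ is regular on $\mathcal Q$ and is nonzero exactly on $\mathcal Q_b^{reg}$. Each $\delta\in\Delta_v$ has $\lambda\delta=\pm b$ for exactly one $b\in\mathcal B_{gm}$, and then $\delta=\delta_b(v)$. This proves (f).

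Finally, each nonzero factor $\gamma P-1$ either has no zero on $\mathcal Q$, or is the linear form $\log P$ times a nowhere vanishing analytic function. So $m_b$ is a nowhere vanishing analytic function times integer powers of pairwise non-proportional linear forms in $\log v$. Regularity forces the exponents to be nonnegative, so the zero set is a finite union of hyperplanes. With (3) and (4), this proves (g) and completes the proof. $\blacksquare$

**Example.** Let $W=\langle s_0,s_1\rangle$ be infinite dihedral, let $q_i=v(s_i)^2$, and let $b$ be the sign character. Then
$$F_b=\frac{q_0}{1+q_0}+\frac{q_1}{1+q_1}-1=\frac{q_0q_1-1}{(1+q_0)(1+q_1)}.$$
This equals $m_r$ for $\alpha(r)=v(s_0)v(s_1)$. The module $\delta_b(v)$ is the Steinberg module when $q_0q_1>1$, and the trivial module, with $\varepsilon=-1$, when $q_0q_1<1$.

## Appendix. A short proof of Proposition 3

From Section 3 we use only §3.1. The idea of comparing local traces under scaling is Opdam's [O2, §5]. Evaluating them on $E_y$ makes his explicit spectral decomposition unnecessary. The functional $\mathrm{Res}$ below is a form of the Jeffrey–Kirwan residue (compare [SV]), and we prove what we need about it.

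We start from two formulas.

*The constant term formula.* Over the fraction field of $\mathcal Z$, the algebra $\mathcal H_v$ becomes $\mathbb C(T)\rtimes W_0$ [L]. Let $\hat h\in\mathbb C(T)$ be the coefficient of $1\in W_0$ in $h$. The map $h\mapsto\hat h$ is $\mathcal A$-linear, and $\hat h$ has poles only where some $\theta_\alpha=\pm1$. By [O1, §3] (the starting point of [O2]),
$$\tau(h)=\mathrm{CT}(\hat h\,\mu_v),\tag{5}$$
where $\mathrm{CT}$ is the constant term of the expansion in increasing powers of the $\theta_\alpha$, $\alpha>0$.

*The definition of scaling* [O2, Theorem 5.3]. Let $\mathcal O_a$ be the ring of germs of $W_0$-invariant holomorphic functions at $W_0t_a$, and put $B_a=\mathcal O_a\otimes_{\mathcal Z}\mathcal H_{v^a}$. Define $\sigma_a(pe^\zeta)=p_ae^{a\zeta}$ for $p\in W_0t$ and small $\zeta\in\mathrm{Lie}\,T$. Composing all coefficients with $\sigma_a^{-1}$ gives an algebra isomorphism $j_a:B_1\to B_a$, and $\delta_a=\delta\circ j_a^{-1}$.

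**Step 1: a residue.** Let $\mathcal F$ be $\mathcal A$ with all $1-\gamma\theta_\alpha$ inverted, for $\gamma\in\mathbb C^\times$ and $\alpha>0$. Let $\mathcal F'$ be the span of the fractions whose denominators involve a non-spanning set of roots.

Let $\psi=g/\prod_j(1-\gamma_j\theta_{\beta_j})\in\mathcal F$. For each hyperplane $H$ spanned by roots, the product $\prod_{\beta_j\notin H}(1-\gamma_j\theta_{\beta_j})$ multiplies $\psi$ into $\mathcal F'$. At a common zero of these products, the $\beta_j$ of the vanishing factors span $X\otimes\mathbb Q$. So there are only finitely many common zeros. It follows that
$$\mathcal M:=\mathcal F/\mathcal F'=\bigoplus_{p\in T}\mathcal M_p,$$
where each element of $\mathcal M_p$ is killed by a power of the maximal ideal of $p$.

Fix $x\in X$ lying on none of the hyperplanes $H$, and put $z_N=|W_0|^{-1}\sum_{w\in W_0}\theta_{Nwx}\in\mathcal Z$. If $\psi\in\mathcal F'$, its expansion is supported on finitely many translates of these hyperplanes. So $\mathrm{CT}(\theta_{Nwx}\psi)=0$ for large $N$.

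For any $\psi\in\mathcal F$, some nonzero polynomial in $\theta_{wx}$ multiplies $\psi$ into $\mathcal F'$. So the sequence $\mathrm{CT}(\theta_{Nwx}\psi)$ eventually satisfies a linear recurrence. Thus $\mathrm{CT}(z_N\psi)$ agrees for large $N$ with a unique exponential polynomial in $N$. Define $\mathrm{Res}\,\psi$ to be *its value at $N=0$*. This functional factors through $\mathcal M$.

Let $\mathrm{Res}_p\psi$ be $\mathrm{Res}$ of the component of $\psi$ in $\mathcal M_p$. For a fixed denominator, it depends only on a finite jet of the numerator at $p$. Holomorphic germs at $p$ act on $\mathcal M_p$, so $\mathrm{Res}_p$ extends to all germs $\phi=g(\zeta)/\prod_j\beta_j(\zeta)$, with $g$ holomorphic, in the coordinate $pe^\zeta$.

Translating $\psi$ multiplies $\mathrm{CT}(\theta_{Nwx}\psi)$ by the $N$th power of a constant. Applying an invariant vector field multiplies it by a constant times $N$. So $\mathrm{Res}$ is translation invariant and kills derivatives. Translations permute the $\mathcal M_p$, and vector fields preserve each of them. Hence, in the coordinate $\zeta$, the functional $\mathrm{Res}_p$ is independent of $p$ and kills derivatives.

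If $\phi$ is homogeneous of degree $k$, then $\sum_l\partial_l(\zeta_l\phi)=(n+k)\phi$. So $\mathrm{Res}_p$ sees only the part of degree $-n$, and
$$\mathrm{Res}_{p_a}(\phi\circ\sigma_a^{-1})=a^n\,\mathrm{Res}_p\,\phi.\tag{6}$$

**Step 2: a local trace.** For $h\in B_a$, put
$$\tau_a(h)=\sum_{p\in W_0t_a}\mathrm{Res}_p(\hat h\,\mu_{v^a}).$$
Let $y=\delta_0$. We claim that $\tau_a$ is a trace on $B_a$, and that
$$\tau_a(zE_y(v^a))=z(t_a)\,\mathrm{fdeg}(\delta_a)\qquad(z\in\mathcal O_a).\tag{7}$$

The classes of $\hat h\mu_{v^a}$, for $h\in\mathcal H_{v^a}$, form a finitely generated, hence finite-dimensional, $\mathcal A$-submodule of $\mathcal M$. Choose $z^\circ\in\mathcal Z$ with $z^\circ(t_a)=1$ that acts on it as the projection onto the components at $W_0t_a$. For $h\in\mathcal H_{v^a}$, formula (5) shows that $\tau_a(h)$ is the value at $N=0$ of the exponential polynomial eventually equal to $\tau(z_Nz^\circ h)$.

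This sequence is zero when $h$ is a commutator. When $h=zE_y(v^a)$ with $z\in\mathcal Z$, it equals $z_N(t_a)z(t_a)\,\mathrm{fdeg}(\delta_a)$ by (1), and $z_0=1$. This proves both claims on $\mathcal H_{v^a}$. Let $\mathfrak m$ be the maximal ideal of $\mathcal O_a$. The claims extend to $B_a$ because $\tau_a$ kills $\mathfrak m^kB_a$ for large $k$, and $\mathcal O_a=\mathcal Z+\mathfrak m^k$.

**Step 3: comparison.** The ring $\mathcal O_a$ is flat over $\mathcal Z$. So (C) gives a finite resolution of $\delta_a$ by finitely generated projective $B_a$-modules. Transporting the resolution of $\delta$ by $j_a$ gives another. By Schanuel's lemma, their alternating sums agree in $K_0(B_a)$.

The trace $\tau_a$ defines a homomorphism on $K_0(B_a)$ with $[B_ae]\mapsto\tau_a(e)$ (Hattori–Stallings). Evaluating it on the two resolutions gives
$$\tau_a(E_y(v^a))=\tau_a(j_aE_y(v)).\tag{8}$$

Now put $\varphi=(\mu_{v^a}\circ\sigma_a)/\mu_v$. By polar decomposition, a factor of $\mu_v$ vanishes at $p$ exactly when the same factor of $\mu_{v^a}$ vanishes at $p_a$. In that case their ratio is $(e^{a\beta(\zeta)}-1)/(e^{\beta(\zeta)}-1)$, with $\beta$ a root or twice a root. This is holomorphic, with value $a$ at $\zeta=0$. Hence
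$$\varphi\in\mathcal O_1,\qquad\varphi(t)=a^{-i(v,t)}\,m(v^a,t_a)/m(v,t).$$

By (6), $\tau_a(j_ah)=a^n\tau_1(\varphi h)$ for all $h\in B_1$. Combining this with (7) and (8),
$$\frac{\mathrm{fdeg}(\delta_a)}{m(v^a,t_a)}=a^{\,n-i(v,t)}\,\frac{\mathrm{fdeg}(\delta)}{m(v,t)}.$$
Since $\mathrm{fdeg}(\delta_a)=F_y(v^a)$, Lemma 1(3) shows that the left side is a quotient of finite linear combinations of exponentials $e^{\kappa a}$. The functions $a^ke^{\kappa a}$ are linearly independent, so $i(v,t)=n$. Both assertions of Proposition 3 follow. $\blacksquare$
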